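# A highest-weight proof of the Hu–Kriz–Somberg theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Kriz and Somberg computed the $G\rtimes\mathbb Z/2$-equivariant K-theory of a compact simply connected Lie group $G$ with an involution. Their proof applies equivariant stable homotopy theory to the Brylinski–Zhang computation of $K_G^*(G)$. We give a short proof that uses neither. The isomorphism is induced by one explicit homomorphism of algebras of matrix-valued functions, and it is verified by induction on highest weights. The same proof applies to any finite group of automorphisms preserving a Weyl chamber, with or without inversion.

## 1. Introduction

Throughout, $G$ is a compact, connected, simply connected Lie group of rank $n$, not necessarily simple, and $[n]=\{1,\dots,n\}$. K-theory is complex, $\mathbb Z/2$-graded, and has compact supports.

Let $\alpha$ be an automorphism of $G$ with $\alpha^2=1$, and put $\Gamma=G\rtimes\mathbb Z/2$. The group $\Gamma$ acts on $G$ in two ways: $G$ acts by conjugation, and the generator of $\mathbb Z/2$ acts either by $\alpha$ or by $\gamma(x)=\alpha(x)^{-1}$.

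Let $\sigma$ be the permutation of $[n]$ by which $\alpha$ permutes the fundamental representations. Let $J_\sigma$ be the set of $\sigma$-invariant subsets of $[n]$, and let $I_\sigma$ contain one member of each pair $\{S,\sigma S\}$ with $S\ne\sigma S$. For $S\in J_\sigma$, let $\operatorname{orb}(S)$ be the number of two-element $\sigma$-orbits in $S$ for the action $\alpha$, and the number of all $\sigma$-orbits in $S$ for the action $\gamma$. Let $A$ be the real sign representation of $\mathbb Z/2$. Put $\mathbb S^{(m)}=\mathbb S^0$ for even $m$ and $\mathbb S^{(m)}=\Sigma^{-1}\mathbb S^A$ for odd $m$.

**Theorem 1** (Hu–Kriz–Somberg [HKS, Theorem 3]). *For either action there is an isomorphism of graded $R(\Gamma)$-modules*
$$
K^*_\Gamma(G)\;\cong\;\widetilde K^*_\Gamma\Big(\bigvee_{S\in I_\sigma}\Sigma^{|S|}\,\mathbb Z/2_+\ \vee\ \bigvee_{S\in J_\sigma}\Sigma^{|S|}\,\mathbb S^{(\operatorname{orb}S)}\Big),
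$$
*where $\Gamma$ acts on the wedge through $\mathbb Z/2$.*

### Previous work

Hodgkin [Ho] computed $K^*(G)$. Baraglia and Hekmati [BH] later gave a short proof of his theorem using T-duality. Brylinski and Zhang [BZ] proved that $K_G^*(G)\cong\Omega^*_{R(G)/\mathbb Z}$. They used Hodgkin's equivariant Künneth spectral sequence, the localization theorem, and a computation of Weyl-invariant differential forms over $\mathbb Z$. Fok [F1, F2] treated the analogous questions for involutions in $KR$-theory, which is a different cohomology theory.

The only earlier proof of Theorem 1 that I know is the one in [HKS]. It starts from the Brylinski–Zhang theorem and builds a map of equivariant spectra using multiplicative norms for $E_\infty$ ring spectra. It then compares Borel cohomology, Tate cohomology and geometric fixed points, using Segal's finiteness theorem for representation rings.

### What is new

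We give a direct proof that needs none of these tools. It uses no previous computation of the K-theory of $G$, no localization or completion, and no case distinctions. Its inputs are textbook Lie theory and the formal properties of operator K-theory, listed in §2. It also proves a more general statement.

Fix a maximal torus $T$ and a system of positive roots, with Weyl group $W$ and fundamental weights $\omega_1,\dots,\omega_n$. Let $F$ be a finite group acting on $G$ by automorphisms that preserve $T$ and the positive roots. The action need not be faithful. Then $F$ acts on $[n]$ by $a\omega_i=\omega_{ai}$.

Fix a homomorphism $\varepsilon:F\to\{\pm1\}$, and regard it also as a character of $\Gamma=G\rtimes F$. Let $X$ be the space $G$ with the $\Gamma$-action
$$b\cdot x=b\,x^{\varepsilon(b)}\,b^{-1}.$$
Let $\mathbb T$ be the unit circle, and put
$$Y=\coprod_{S\subseteq[n]}Y_S,\qquad Y_S=(\mathbb T\setminus\{1\})^S\cong\mathbb R^S .$$
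The group $\Gamma$ acts on $Y$ through $F$: the element $a$ maps $Y_S$ to $Y_{aS}$ by $(a\cdot z)_{ai}=z_i^{\varepsilon(a)}$.

**Theorem 2.** *There is an isomorphism of graded $R(\Gamma)$-modules $K^*_\Gamma(Y)\cong K^*_\Gamma(X)$, induced by the explicit homomorphism (3) below.*

Theorem 1 is the case $F=\mathbb Z/2$ (§5). The case $F=1$ reproves that $K_G^*(G)$ is free of rank $2^n$ over $R(G)$. Theorem 2 also covers, for example, $\mathrm{Spin}(8)$ with $F=S_3\times\mathbb Z/2$ acting by triality and inversion.

The idea is as follows. An element $x\in G$ acts separately on each factor of a tensor product of fundamental representations. These operators commute, and their joint spectrum defines the comparison map. When the map is filtered by the norm of the highest weight, each graded piece is the decomposition of a torus into its standard cells.

The filtration is borrowed from Higson's work on the Mackey analogy [Hi], which uses minimal $K$-types in the sense of Vogan. Skukalek [Sk] extended that work to finite extensions, and Monk and Voigt [MV] studied $C(G)\rtimes G$ from the same viewpoint. Lemma 3 is a finite-dimensional form of their analysis, proved here from scratch. The new point is the comparison map and its compatibility with this filtration.

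## 2. Standard facts

### Lie theory

See [Bo] for (L1)–(L3). Weights are written additively, $t^\nu$ is the value of the weight $\nu$ at $t\in T$, and $M^\nu$ is the $\nu$-weight space of a representation $M$. Norms come from the Killing form, so they are invariant under $W$ and $F$. Let $P^+$ be the set of dominant weights. For $\lambda=\sum\lambda_i\omega_i\in P^+$, put $J(\lambda)=\{i:\lambda_i>0\}$. Let $V_\lambda$ be the irreducible unitary representation of highest weight $\lambda$, with a chosen unit highest weight vector $v_\lambda$.

**(L1)** Each conjugacy class of $G$ meets $T$ in exactly one $W$-orbit. Since $G$ is simply connected, the centralizer $G_t$ of each $t\in T$ is connected.

**(L2)** Let $H\supseteq T$ be a closed connected subgroup of $G$. In an irreducible representation of $H$, the weights of greatest norm have multiplicity one and form one orbit of the Weyl group of $H$. This gives a bijection between irreducible representations and orbits of weights. We write $\pi_\nu$ for the representation corresponding to the orbit of $\nu$. Also, the weights of greatest norm in $V_{\mu_1}\otimes\dots\otimes V_{\mu_m}$ are the $W$-conjugates of $\sum\mu_j$, each with multiplicity one.

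**(L3)** We have $T=\mathfrak t/Q$, where $Q$ is the lattice spanned by the simple coroots. These form the basis dual to the $\omega_i$. The stabilizer $W_\lambda$ of $\lambda\in P^+$ is generated by the simple reflections with index outside $J(\lambda)$. For any root system, a closed alcove is a compact convex polytope meeting each orbit of the affine Weyl group exactly once.

Decomposing a representation into $H$-irreducibles gives the following consequence of (L2).

**(L4)** If a representation $M$ of $G$ has no weight of norm greater than $|\nu|$, then $M^\nu$ lies in the $\pi_\nu$-isotypic part of $M|_H$. In particular, $\pi_\nu$ occurs in $V_\mu|_H$ whenever $\nu\in W\mu$.

### K-theory

Let $L$ be a compact Lie group and $D$ a separable $L$-$C^*$-algebra. Write $\mathcal K$ for compact operators. See [Bl, §11] and [CELY] for the following.

**(K1)** The functor $K^L_*$ takes values in graded $R(L)$-modules, and $K^L_*(C_0(Z))=K_L^*(Z)$. It is homotopy invariant, has natural six-term exact sequences, and commutes with inductive limits.

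**(K2)** (Green–Julg.) There are isomorphisms, natural in $D$,
$$K^L_*(D)\cong K_*(D\rtimes L)\cong K_*\big((D\otimes\mathcal K(L^2(L)))^L\big).$$

**(K3)** (Morita invariance.) Let $p$ be an invariant projection in the multiplier algebra of $D$ such that $DpD$ spans a dense subspace. Then the inclusion of the *full corner* $pDp$ in $D$ induces an isomorphism on $K_*^L$.

In (K2) we may replace $L^2(L)$ by any separable unitary representation $E$ containing every irreducible:
$$K^L_*(D)\cong K_*\big((D\otimes\mathcal K(E))^L\big).\tag{1}$$
To see this, put $E'=E\oplus L^2(L)$. By Schur's lemma the projections onto the two summands are full for $\mathcal K(E')^L$. This algebra contains an approximate unit of $\mathcal K(E')$, so both projections are also full for $(D\otimes\mathcal K(E'))^L$. Now apply (K3).

## 3. Two lemmas

For a finite-dimensional unitary representation $M$ of $G$, put
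$$\mathcal A(M)=\{f\in C(G,\operatorname{End}M): f(gxg^{-1})=g\,f(x)\,g^{-1}\text{ for all }g,x\in G\}.$$
For $t\in T$, the operator $f(t)$ commutes with $G_t\supseteq T$, so it preserves weight spaces.

**Lemma 3.** *Suppose all weights of $M$ have norm at most $r$. Let $M'\subseteq M$ be a subrepresentation whose irreducible constituents, ignoring multiplicity, are exactly the $V_\mu$ with $|\mu|<r$. Then*
$$s:\mathcal A(M)\to\bigoplus_{\lambda\in P^+,\ |\lambda|=r}C(T/W_\lambda,\operatorname{End}M^\lambda),\qquad s(f)_\lambda(t)=f(t)|_{M^\lambda},$$
*is a surjective $*$-homomorphism, and $\mathcal A(M')$ is a full corner of its kernel.*

*Proof.* For dominant $\lambda$ of norm $r$, (L2) gives $M^\lambda=v_\lambda\otimes\operatorname{Hom}_G(V_\lambda,M)$. Representatives of elements of $W_\lambda$ act on this space by scalars. Hence $s(f)_\lambda$ is $W_\lambda$-invariant, and $s$ is well defined.

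We will use twice that evaluation $\mathcal A(M)\to\operatorname{End}_{G_t}(M)$ at $t\in T$ is surjective. Indeed, given $c\in\operatorname{End}_{G_t}(M)$, extend the function $gtg^{-1}\mapsto gcg^{-1}$ continuously from the conjugacy class of $t$ to $G$, and average over $G$.

*Surjectivity.* The constant functions $\operatorname{End}_G(M)$ map onto the constant functions $\bigoplus_\lambda\operatorname{End}M^\lambda$, so the image contains all matrix units. It therefore suffices to show that $s:\mathcal A(V_\lambda)\to C(T/W_\lambda)$ is onto. The image of this map is a closed unital $*$-subalgebra. By Stone–Weierstrass, we need only show that it separates points.

Suppose $s(f)(t)=s(f)(t')$ for all $f\in\mathcal A(V_\lambda)$. Taking scalar class functions for $f$ shows that $t=wt'$ for some $w\in W$. Now choose $f$ so that $f(t)$ is the projection onto the $\pi_\lambda$-isotypic part of $V_\lambda|_{G_t}$. By (L4), $s(f)(t)=1$. So $f(t')$ fixes $v_\lambda$, and by equivariance $f(t)$ fixes the weight space of weight $w\lambda$. Thus $w\lambda$ is a weight of $\pi_\lambda$. By (L2), $uw\lambda=\lambda$ for some $u$ in the Weyl group of $G_t$. Then $uw\in W_\lambda$ and $uwt'=ut=t$, as required.

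*The kernel.* Let $p\in\mathcal A(M)$ be the constant projection onto $M'$, and let $\mathcal I$ be the closed ideal it generates. Then $\mathcal A(M')=p\mathcal A(M)p$ is a full corner of $\mathcal I$. Since $s(p)=0$, we have $\mathcal I\subseteq\ker s$.

Conversely, let $s(f)=0$ and $t\in T$. By equivariance, $f(t)$ kills $M^\nu$ for every weight $\nu$ of norm $r$. The algebra $\operatorname{End}_{G_t}(M)$ is a product of matrix algebras, one for each irreducible $\pi_\nu$ occurring in $M|_{G_t}$.

- If $|\nu|=r$, the $\pi_\nu$-component of $f(t)$ is zero, because $f(t)$ kills $M^\nu$.
- If $|\nu|<r$, the $\pi_\nu$-component of $p$ is nonzero, because $\pi_\nu$ occurs in $M'$ by (L4).

Matrix algebras are simple, so $f(t)$ lies in the ideal of $\operatorname{End}_{G_t}(M)$ generated by $p$. Since evaluation is surjective, there is $f_t\in\mathcal I$ with $f_t(t)=f(t)$.

Given $\delta>0$, the open sets $\{x:\|f(x)-f_t(x)\|<\delta\}$ are conjugation invariant and cover $G$. Take a finite invariant partition of unity $(\chi_t)$ subordinate to this cover. Then $\sum\chi_tf_t$ lies in $\mathcal I$ and is within $\delta$ of $f$. Hence $f\in\mathcal I$. ∎

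The subspace $T\subseteq X$ is $F$-stable, and $(a\cdot t)^{\omega_{ai}}=(t^{\omega_i})^{\varepsilon(a)}$. The stabilizer $F_\lambda$ of $\lambda\in P^+$ acts on $T/W_\lambda$. It also acts on $\mathbb T^{J(\lambda)}$, by the formula used for $Y$.

**Lemma 4.** *The map*
$$q_\lambda:T/W_\lambda\to\mathbb T^{J(\lambda)},\qquad t\mapsto(t^{\omega_j})_{j\in J(\lambda)},$$
*is an $F_\lambda$-equivariant homotopy equivalence.*

*Proof.* Write $\mathfrak t=\mathfrak t'\oplus\mathfrak z$ orthogonally, where $\mathfrak t'$ is spanned by the simple coroots with index outside $J(\lambda)$. The group $W'=(Q\cap\mathfrak t')\rtimes W_\lambda$ acts on $\mathfrak t'$ as an affine Weyl group and acts trivially on $\mathfrak z$. So $\mathfrak t/W'=\Delta\times\mathfrak z$, where $\Delta$ is a closed alcove in $\mathfrak t'$.

Translations by $Q$, and the linear maps induced by $F_\lambda$ (including the sign $\varepsilon$), act on $\mathfrak t'\times\mathfrak z$ by isometries of the two factors. They normalize $W'$, so they permute the alcoves of $\mathfrak t'$. They therefore act on $\Delta\times\mathfrak z$ factor by factor, and on $\Delta$ by affine isometries. These fix the barycentre of $\Delta$ and commute with the linear contraction of $\Delta$ to it. Hence the projection
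$$T/W_\lambda=(\Delta\times\mathfrak z)/Q\longrightarrow\mathfrak z/Q$$
is an $F_\lambda$-homotopy equivalence. The coordinates $\omega_j$, $j\in J(\lambda)$, identify $\mathfrak z/Q$ with $\mathbb T^{J(\lambda)}$ and this projection with $q_\lambda$. ∎

## 4. Proof of Theorem 2

### Step 1. The map

For $a\in F$ and $\mu\in P^+$, highest weight theory gives a unique unitary $a:V_\mu\to V_{a\mu}$ such that
$$a(gv)=(aga^{-1})(av),\qquad av_\mu=v_{a\mu}.$$
By uniqueness, these operators make the Hilbert sum $\mathcal H=\bigoplus_{\mu\in P^+}V_\mu$ a representation of $\Gamma$. Put
$$U=\bigoplus_{S\subseteq[n]}U_S,\qquad U_S=\bigotimes_{i\in S}V_{\omega_i},\qquad U_\emptyset=\mathbb C .$$
This is also a representation of $\Gamma$: the element $a\in F$ maps $U_S$ to $U_{aS}$ by acting on each factor and permuting the factors.

For $x\in G$ and $i\in S$, let $u_i(x)$ be the operator on $U_S$ that acts by $x$ on the factor $V_{\omega_i}$ and by the identity on the other factors. These unitaries commute, and for $b\in\Gamma$,
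$$u_{bi}(b\cdot x)=b\,u_i(x)^{\varepsilon(b)}\,b^{-1}.\tag{2}$$

Regard $\phi\in C_0(Y)$ as a family of functions $\phi_S\in C(\mathbb T^S)$ that vanish whenever some coordinate equals $1$. Functional calculus defines a $*$-homomorphism
$$\theta:C_0(Y)\to C(X,\operatorname{End}U),\qquad\theta(\phi)(x)=\bigoplus_{S}\phi_S\big((u_i(x))_{i\in S}\big).\tag{3}$$
Explicitly, $\theta(\phi)(x)$ acts by the scalar $\phi_S(z)$ on the joint eigenspace in $U_S$ with eigenvalues $z=(z_i)_{i\in S}$. By (2), $b$ carries the $z$-eigenspace at $x$ to the $(b\cdot z)$-eigenspace at $b\cdot x$. So $\theta$ is $\Gamma$-equivariant.

The projection onto $U_\emptyset$ exhibits $C(X)$ as a full corner of $C(X,\operatorname{End}U)$. Thus $\theta$ induces an $R(\Gamma)$-linear map $\theta_*:K_\Gamma^*(Y)\to K_\Gamma^*(X)$. It remains to prove that $\theta_*$ is bijective.

### Step 2. Taking $G$-invariants

The representation $\mathcal H\otimes\ell^2(F)\cong\operatorname{Ind}_G^\Gamma\mathcal H$ contains every irreducible of $\Gamma$, by Frobenius reciprocity. Applying (1) to $\Gamma$ and then to $F$ gives natural isomorphisms
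$$K^\Gamma_*(D)\cong K_*\Big(\big((D\otimes\mathcal K(\mathcal H))^G\otimes\mathcal K(\ell^2F)\big)^F\Big)\cong K^F_*\big((D\otimes\mathcal K(\mathcal H))^G\big).$$

Call an $F$-equivariant homomorphism an *equivalence* if it induces an isomorphism on $K^F_*$. The group $G$ acts trivially on $Y$, and $\mathcal K(\mathcal H)^G=c_0(P^+)$ by Schur's lemma. So we must show that
$$\Theta=(\theta\otimes\mathrm{id})^G:\ \bigoplus_{S,\mu}C_0(Y_S)\longrightarrow C\big(X,\mathcal K(U\otimes\mathcal H)\big)^G$$
is an equivalence. Here the summand indexed by $(S,\mu)$ acts on $U_S\otimes V_\mu$, through the first factor, by formula (3).

### Step 3. Induction on the norm of the highest weight

Put $\omega_S=\sum_{i\in S}\omega_i$, and let $0=r_0<r_1<\cdots$ be the norms of the dominant weights. Define
$$\mathcal B_k=\bigoplus_{|\omega_S+\mu|\le r_k}C_0(Y_S),\qquad M_k=\bigoplus_{|\omega_S+\mu|\le r_k}U_S\otimes V_\mu ,$$
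with $\mathcal B_{-1}=0$ and $M_{-1}=0$. These sums over pairs $(S,\mu)$ are finite and $F$-stable. The map $\Theta$ restricts to maps $\Theta_k:\mathcal B_k\to\mathcal A(M_k)$. The increasing unions of the $\mathcal B_k$ and of the $\mathcal A(M_k)$ are dense in the source and target of $\Theta$. By (K1), it suffices to show that each $\Theta_k$ is an equivalence.

This is trivial for $k=-1$, so let $k\ge0$. By (L2), Lemma 3 applies to $M_{k-1}\subseteq M_k$ with $r=r_k$. (The summands with $S=\emptyset$ supply every $V_\mu$ with $|\mu|<r_k$.) We obtain an $F$-equivariant commutative diagram with exact rows:
$$
\begin{array}{ccccccccc}
0&\to&\mathcal B_{k-1}&\to&\mathcal B_k&\to&\mathcal B_k/\mathcal B_{k-1}&\to&0\\[2pt]
&&\big\downarrow&&\big\downarrow{\scriptstyle\Theta_k}&&\big\downarrow{\scriptstyle\overline\Theta_k}\\[2pt]
0&\to&\ker s&\to&\mathcal A(M_k)&\xrightarrow{\ s\ }&\displaystyle\bigoplus_{|\lambda|=r_k}C(T/W_\lambda,\operatorname{End}M_k^\lambda)&\to&0 .
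\end{array}
$$
The left vertical map is $\Theta_{k-1}$ followed by the inclusion of a full corner, so it is an equivalence by induction and (K3). By the five lemma, it remains to show that $\overline\Theta_k$ is an equivalence.

### Step 4. The graded piece

Let $\lambda\in P^+$ have norm $r_k$. The pairs $(S,\mu)$ with $\omega_S+\mu=\lambda$ correspond exactly to the subsets $S\subseteq J(\lambda)$. By (L2), $M_k^\lambda$ has the orthonormal basis
$$e_{\lambda,S}=\Big(\bigotimes_{i\in S}v_{\omega_i}\Big)\otimes v_{\lambda-\omega_S},\qquad S\subseteq J(\lambda).$$
We have $a\,e_{\lambda,S}=e_{a\lambda,aS}$ for $a\in F$. For $t\in T$ and $i\in S$, the operator $u_i(t)$ multiplies $e_{\lambda,S}$ by $t^{\omega_i}$. Therefore $\overline\Theta_k$ is the composite
$$
\bigoplus_\lambda\bigoplus_{S\subseteq J(\lambda)}C_0(Y_S)\ \xrightarrow{\ \kappa\ }\ \bigoplus_\lambda C(\mathbb T^{J(\lambda)},\operatorname{End}M_k^\lambda)\ \xrightarrow{\ \oplus q_\lambda^*\ }\ \bigoplus_\lambda C(T/W_\lambda,\operatorname{End}M_k^\lambda),
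$$
where $\lambda$ runs over the dominant weights of norm $r_k$, and $\kappa$ is given by the diagonal matrices
$$\kappa(\phi)_\lambda(z)\,e_{\lambda,S}=\phi_{\lambda,S}\big((z_i)_{i\in S}\big)\,e_{\lambda,S}.$$

The second map is an $F$-homotopy equivalence, by Lemma 4 applied to one $\lambda$ in each $F$-orbit.

To treat $\kappa$, decompose $\mathbb T^{J(\lambda)}$ into the open cells
$$\{z: z_j\ne1\iff j\in S\}\cong Y_S,\qquad S\subseteq J(\lambda).$$
Filter the source of $\kappa$ by the ideals formed by the summands with $|S|\ge d$. Filter the target by the ideals of functions vanishing on all cells of dimension less than $d$. Both filtrations are finite and $F$-stable.

The function $z\mapsto\phi_{\lambda,S}((z_i)_{i\in S})$ vanishes on the cell $Y_{S'}$ unless $S'\supseteq S$. Hence $\kappa$ preserves the filtrations, and on the $d$-th subquotients it is the map
$$\bigoplus_{\lambda,\ |S|=d}C_0(Y_S)\longrightarrow\bigoplus_{\lambda,\ |S|=d}C_0(Y_S)\otimes\operatorname{End}M_k^\lambda,\qquad\phi_{\lambda,S}\mapsto\phi_{\lambda,S}\otimes p_{\lambda,S},$$
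where $p_{\lambda,S}$ is the projection onto $\mathbb Ce_{\lambda,S}$. This is the inclusion of the full corner defined by the $F$-invariant projection $(p_{\lambda,S})$. By (K3) and the five lemma, $\kappa$ is an equivalence.

Thus $\overline\Theta_k$ is an equivalence, and Theorem 2 is proved. ∎

## 5. Proof of Theorem 1

We first recall why any involution $\alpha$ preserves a maximal torus and a system of positive roots. Choose a maximal abelian subalgebra $\mathfrak s$ of $\mathfrak g^\alpha$. Its centralizer in $\mathfrak g$ is $\alpha$-stable and has the form $\mathfrak t=\mathfrak s\oplus\mathfrak a$, with $\alpha=-1$ on $\mathfrak a$. The space $[\mathfrak a,\mathfrak a]$ lies in $\mathfrak s$. It is also orthogonal to $\mathfrak s$, by invariance of the Killing form, so it is zero. Thus $\mathfrak t$ is the Lie algebra of a maximal torus, and no root vanishes identically on $\mathfrak s$. A generic element of $\mathfrak s$ is therefore regular, and $\alpha$ preserves its chamber.

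Apply Theorem 2 with $F=\mathbb Z/2$, taking $\varepsilon$ trivial for the action $\alpha$ and nontrivial for the action $\gamma$. The generator of $F$ acts on $[n]$ by $\sigma$. The Cayley transform identifies $\mathbb T\setminus\{1\}$ with $\mathbb R$ and inversion with negation. So $Y=\coprod_S\mathbb R^S$, where the generator permutes coordinates by $\sigma$ and, for the action $\gamma$, also negates them. The module $K_\Gamma^*(Y)$ is a direct sum over the $\sigma$-orbits of subsets $S$.

If $S\in I_\sigma$, then $\mathbb R^S\sqcup\mathbb R^{\sigma S}\cong\mathbb Z/2\times\mathbb R^{|S|}$. Its one-point compactification is $\Sigma^{|S|}\mathbb Z/2_+$.

If $S\in J_\sigma$, then $\mathbb R^S$ is a representation of $\mathbb Z/2$. A two-element orbit in $S$ contributes $\mathbb R\oplus A$ for either action. A fixed point contributes $\mathbb R$ for the action $\alpha$ and $A$ for the action $\gamma$. Hence
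$$\mathbb R^S\cong\mathbb R^{|S|-m}\oplus A^{\oplus m},\qquad m=\operatorname{orb}(S).$$
Equivariant Bott periodicity [Se] gives an $R(\Gamma)$-linear isomorphism $K^*_\Gamma(Z\times V)\cong K^*_\Gamma(Z)$ for every complex representation $V$ and locally compact $\Gamma$-space $Z$. Both $A\oplus A$ and $\mathbb R^2$ are complex representations, so we may replace each pair of copies of $A$ by $\mathbb R^2$. This leaves $\mathbb R^{|S|}$ if $m$ is even and $\mathbb R^{|S|-1}\oplus A$ if $m$ is odd. In both cases,
$$K_\Gamma^*(\mathbb R^S)\cong\widetilde K^*_\Gamma\big(\Sigma^{|S|}\mathbb S^{(m)}\big).$$

Summing over $I_\sigma$ and $J_\sigma$ gives Theorem 1. ∎
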